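\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ab}{\genfrac{[}{]}{0pt}{}{\alpha}{\beta}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{Higher Genus Partition Functions for the Free Fermion Vertex Operator Superalgebra and their Domain of Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuous orbifold partition function of the rank two free fermion vertex operator superalgebra on a Riemann surface obtained by sewing $g\ge2$ tori to a sphere. We express it as a Fredholm determinant and continue it holomorphically to a domain of sewing parameters which covers the whole moduli space. A bosonization formula, valid for all twists, determines its zeros. We prove that the boundary of this domain is a natural boundary. At genus two we also find the exact radius of convergence of the sewing series for every pair of tori and every twist.
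\end{abstract}

\section{Introduction}

Sewing produces the higher genus partition functions of a Vertex Operator Algebra (VOA) as formal power series. In the $\epsilon$-formalism of Mason and Tuite \cite{MT1}, \cite{MT2}, two tori $\C/\Lambda_a$ are joined by the relation $z_1z_2=\epsilon$ on the domain
\[
\mathcal D^\epsilon=\{(\tau_1,\tau_2,\epsilon):\ |\epsilon|<\tfrac14D(q_1)D(q_2)\},
\]
where $D(q_a)$ is the length of a shortest non-zero vector of $\Lambda_a$. For the rank two fermion Vertex Operator Superalgebra (VOSA), Tuite and Zuevsky \cite[Theorem 5.1]{TZ2} proved that the genus two partition function is $Z^{(1)}_1Z^{(1)}_2\det(I-Q)$ for an explicit infinite matrix $Q$, and that it is holomorphic on $\mathcal D^\epsilon$. They assume that neither torus partition function $Z_a^{(1)}$ vanishes. A self-sewn torus is treated in \cite{TZ3}.

Much has since been learned about convergence. Tener \cite{Te} constructed the free fermion Segal field theory on spin surfaces. Gui \cite{G} and Gui and Zhang \cite{GZ} proved the convergence of sewing for $C_2$-cofinite VOAs. Carpi and Codogni \cite{CC} showed that the partition function of a holomorphic VOA, divided by a power of the Heisenberg partition function, is a Teichm\"uller modular form. Zuevsky \cite{Zu} constructed the genus $g$ Szeg\H{o} kernels of $2^g$ spin structures as Poincar\'e series on part of Schottky space. These results give sufficient conditions for convergence. To our knowledge, neither the true radius of convergence of the series in \cite{TZ2} nor the extent of its analytic continuation has been determined.

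\medskip
This paper determines both, and extends the theorem of \cite{TZ2} to every genus and every twist.

\medskip
In Section~2 we sew $g$ tori to a sphere along arbitrary Jordan curves. The parameters for which this can be done form a domain $\K_g\subset\C^{3g}$ in which every Riemann surface of genus $g$ occurs. In Section~3 we define the partition function $Z^{(g)}$. Theorem~\ref{thm:det} expresses it as a Fredholm determinant on all of $\K_g$, and Theorem~\ref{thm:bos} shows that
\[
Z^{(g)}\ab=e^{-2\pi i\alpha\cdot\beta}\,Z_M\;\vartheta\ab(0|\Omega)
\qquad(\alpha,\beta\in\mathbb R^g),
\]
where $Z_M$ is holomorphic, nowhere zero and independent of the twist. Such bosonization formulas are well known in physics \cite{ABMNV}, and the case of $\mathcal D^\epsilon$ is in \cite{TZ2}. The formula also shows that the non-vanishing asserted in \cite[Theorem 5.1]{TZ2} fails for some twists (Remark~\ref{rem:zeros}).

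\medskip
Sections~4 and~5 contain the principal new results. Theorem~\ref{thm:nat} states that $Z^{(g)}$, unless identically zero, cannot be continued across any boundary point of $\K_g$. Theorem~\ref{thm:rad} states that, for every $\tau_1,\tau_2$ and every twist, the genus two series is either zero or has radius of convergence exactly $\frac14D(q_1)D(q_2)$. The Appendix lists the classical results (A1)--(A10) on Kleinian groups and Riemann surfaces that we use.

\medskip
Throughout, $\Ch$ is the Riemann sphere, $\HH$ the upper half plane and $\HH_g$ the Siegel upper half space. For $\tau_a\in\HH$ we put $q_a=e^{2\pi i\tau_a}$ and $\Lambda_a=2\pi i(\Z\tau_a\oplus\Z)$. The annulus $\{0<\im u<M\}/\Z$ has modulus $M$.

\section{Riemann Surfaces Formed from $g$ Sewn Tori}

\subsection{The Szeg\H{o} Kernel}

We follow the conventions of \cite{TZ2}; see also \cite{F}. Let a compact surface of genus $g$ have canonical homology basis $\mathfrak a_i,\mathfrak b_i$, holomorphic 1-forms $\nu_j$ with $\oint_{\mathfrak a_i}\nu_j=2\pi i\delta_{ij}$, period matrix $\Omega$ and prime form $E$. The projective connection $s$ is defined by
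\[
\omega(x,y)=\partial_x\partial_y\log E(x,y)=(x-y)^{-2}+\tfrac16s(x)+O(x-y).
\]
A \emph{twist} is a pair $\alpha,\beta\in\mathbb R^g$. We set
\[
\vartheta(z)=\vartheta\ab(z|\Omega)=\sum_{n\in\Z^g+\alpha}e^{i\pi n\cdot\Omega n+n\cdot(z+2\pi i\beta)}.
\]
If $\vartheta(0)\ne0$, the Szeg\H{o} kernel is $S(x,y)=\vartheta(\int_y^x\nu)/(\vartheta(0)E(x,y))$. As a twisted half-form in $x$ of characteristic $(\alpha,\beta)$, it is determined by its only pole $1/(x-y)$. Expansion on the diagonal gives
\begin{equation}\label{T}
T:=\lim_{y\to x}\Big(\frac{\partial_x-\partial_y}{2}S(x,y)+\frac1{(x-y)^2}\Big)
=\frac{s}{12}+\frac12\sum_{i,j}\frac{\partial_i\partial_j\vartheta(0)}{\vartheta(0)}\nu_i\nu_j .
\end{equation}

Put $\theta_a=-e^{-2\pi i\beta_a}$ and $\phi_a=-e^{2\pi i\alpha_a}$. We call the twist \emph{regular} if $(\theta_a,\phi_a)\neq(1,1)$ for all $a$. The Szeg\H{o} kernel of $\C/\Lambda_a$ is then $P_a(x-y)$, where
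\begin{equation}\label{P}
P_a(z)=-\sum_{n\in\Z+\alpha_a+\frac12}\frac{e^{nz}}{1-\theta_a^{-1}q_a^n}\qquad(|q_a|<|e^z|<1).
\end{equation}
We have $P_a(z+\lambda)=\chi_a(\lambda)P_a(z)$ for the unitary character $\chi_a$ of $\Lambda_a$ with $\chi_a(2\pi i)=\phi_a$ and $\chi_a(2\pi i\tau_a)=\theta_a$. We write
\[
R_a(z)=P_a(z)-\frac1z,\qquad R_a(x-y)=\sum_{k,l\ge1}C_a(k,l)x^{k-1}y^{l-1}.
\]

\subsection{The Sewing Domain}

Let $p=(\tau_a,w_a,\epsilon_a)_{a=1}^g\in\C^{3g}$, with $\tau_a\in\HH$ and the $w_a$ distinct. We relate the coordinate $z_a$ on $\C/\Lambda_a$ to the coordinate $z$ on $\Ch$ by
\[
z_a=\frac{\epsilon_a}{z-w_a}.
\]
A \emph{sewing system} for $p$ consists of Jordan domains $U_a\subset\Ch$ with $w_a\in U_a$ and disjoint closures, such that the compact set $D_a=z_a(\Ch\setminus U_a)$ is disjoint from its translates by $\Lambda_a\setminus\{0\}$. After shrinking $U_a$ slightly we may assume that $\mathcal C_a=\partial U_a$ is a smooth curve in $\C$. Define the open sets
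\[
\K_g=\{p:\ p\mbox{ has a sewing system}\},\qquad
\K_g^*=\{p\in\K_g:\ \epsilon_1\cdots\epsilon_g\ne0\}.
\]
Note that $\K_g$ contains the locus $\epsilon_1=\dots=\epsilon_g=0$. Unless otherwise stated $g\ge2$.

Let $\mathcal G=\mathcal G_1*\dots*\mathcal G_g$ with $\mathcal G_a=\Z^2$. When all $\epsilon_a\neq0$, the translations $z_a\mapsto z_a+\lambda$, $\lambda\in\Lambda_a$, define a representation $\rho_p:\mathcal G\to PSL(2,\C)$ in which $\mathcal G_a$ is parabolic with fixed point $w_a$. Let $\Gamma_p$ be its image. The condition on $D_a$ says that each non-trivial element of $\mathcal G_a$ maps $\Ch\setminus U_a$ into $U_a$. Thus conjugating homeomorphisms carry sewing systems to sewing systems.

For $p\in\K_g^*$ the group $\Gamma_p\cong\mathcal G$ is discrete by (A1). If $\mathcal O_p$ is its region of discontinuity, then $\Sigma_p=\mathcal O_p/\Gamma_p$ is the surface obtained by sewing the tori, with the $D_a$ removed, to $\Ch\setminus\bigcup U_a$. The isomorphism $H_1(\Sigma_p,\Z)\cong\mathcal G^{\rm ab}=\bigoplus\Lambda_a$ supplies a canonical homology basis. Hence $\Omega:\K_g^*\to\HH_g$ is single valued and holomorphic. It extends to $\K_g$ because $\HH_g$ is equivalent to a bounded convex domain. By (A10) it equals $\mathrm{diag}(\tau_a)$ when all $\epsilon_a=0$.

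Given a Beltrami coefficient $\mu$ on $\Sigma_p$, lift it to $\mathcal O_p$, extend it by zero, and let $f^\mu$ be the quasiconformal map of (A2). Then $f^\mu\rho_p(f^\mu)^{-1}=\rho_{p^\mu}$ for a unique $p^\mu\in\K^*_g$, which depends holomorphically on $\mu$. The use of Kleinian groups to make sewing parameters global is in the spirit of Kra \cite{Kr}.

\begin{proposition}\label{prop:conn}
$\K_g$ is connected. Every compact Riemann surface of genus $g$, with any canonical homology basis, occurs as some $\Sigma_p$.
\end{proposition}

\pf It suffices to join any $p\in\K_g^*$ to the connected locus where all $\epsilon_a=0$. Choose annuli around the $\mathcal C_a$ so thin that any choice of core curves bounds a sewing system. Let $\mu$ stretch them to annuli of large modulus. At the end of the path $p^{t\mu}$, $0\le t\le1$, they contain round core circles by (A8). The corresponding $D_a$ are round discs, so the $\epsilon_a$ can now be scaled to zero within $\K_g$. For the second claim, take $\mu$ to be the Beltrami coefficient of a diffeomorphism from $\Sigma_p$ to the given surface which matches the homology bases. \done

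For $g=2$, the translated coordinates $z_1-z_1(w_2)$ and $z_2-z_2(w_1)$ have constant product
\begin{equation}\label{eps}
\epsilon=-\frac{\epsilon_1\epsilon_2}{(w_1-w_2)^2}.
\end{equation}
So we recover the $\epsilon$-formalism, and $p\in\K_2$ whenever $(\tau_1,\tau_2,\epsilon)\in\mathcal D^\epsilon$.

\subsection{Variation of the Sewing Parameters}

Let $\dot p$ be a tangent vector at $p\in\K_g^*$. Choose a continuous vector field $v$ on $\mathcal O_p$, with $\bar\partial v$ bounded, such that $v\circ\gamma-\gamma'v=\dot\gamma$ for $\gamma\in\Gamma_p$. One can be made with a partition of unity. For a path $p^{t\mu}$ we may take $v=\partial_tf^{t\mu}|_{t=0}$, so that $\bar\partial v=\mu$. For a holomorphic quadratic differential $\varphi$ on $\Sigma_p$ put
\begin{equation}\label{pair}
\langle\varphi,\dot p\rangle=-\frac1\pi\int_{\Sigma_p}\varphi\,\bar\partial v\;d^2z,
\end{equation}
where $d^2z$ is area measure. Let $\xi_a=\dot w_a+(\dot\epsilon_a/\epsilon_a)(z-w_a)$. In the coordinate $z_a$, the field $v-\xi_a$ has additive periods $0$ and $2\pi i\dot\tau_a$. Stokes' theorem, applied to $v$ on the spherical piece and to $v-\xi_a$ on the $a$th torus, gives
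\begin{equation}\label{contour}
\langle\varphi,\dot p\rangle=\sum_a\Big(\frac1{2\pi i}\oint_{\mathcal C_a}\xi_a\,\varphi(z)\,dz+\dot\tau_a\oint_{\mathfrak a_a}\varphi(z_a)\,dz_a\Big).
\end{equation}
Here $\varphi(z)$ and $\varphi(z_a)$ are the coefficients of $\varphi$ in the two coordinates. In this normalization Rauch's variational formula reads
\begin{equation}\label{rauch}
\langle\nu_i\nu_j,\cdot\rangle=2\pi i\,d\Omega_{ij}.
\end{equation}
The coordinates $z$ and $z_a$ differ by M\"obius maps. So $s$, computed in them, is a quadratic differential on $\Sigma_p$, and $\langle s,\cdot\rangle$ is a holomorphic 1-form on $\K_g^*$ by \eqref{contour}.

\section{The Free Fermion VOSA}

\subsection{Genus One}

Let $V$ be the rank two fermion VOSA generated by $\psi^\pm$. We use Zhu's square bracket operators $Y[\ ,\ ]$ and the associated invariant form with $\langle\mathbf 1,\mathbf 1\rangle=1$. A basis is given by the Fock vectors
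\[
\Psi[\mathbf k,\mathbf l]=\psi^+[-k_1]\cdots\psi^+[-k_m]\,\psi^-[-l_1]\cdots\psi^-[-l_n]\mathbf 1,
\]
for increasing sequences $\mathbf k,\mathbf l$ of positive integers. Let $Z_a^{(1)}(u)$ be the orbifold 1-point function on $\C/\Lambda_a$ with twist $(\alpha_a,\beta_a)$. We recall the following from \cite{MTZ} and \cite[Sections 3.3, 5.1, 5.4]{TZ2}. The function $Z_a^{(1)}(u)$ is continuous in the twist, and
\[
Z_a^{(1)}:=Z_a^{(1)}(\mathbf 1)=\frac{e^{-2\pi i\alpha_a\beta_a}}{\eta(\tau_a)}\,\vartheta\genfrac{[}{]}{0pt}{}{\alpha_a}{\beta_a}(0|\tau_a).
\]
It vanishes on $\Psi[\mathbf k,\mathbf l]$ unless $m=n$. In that case the dual basis vector is $(-1)^m\Psi[\mathbf l,\mathbf k]$ and, for a regular twist,
\begin{equation}\label{onept}
Z_a^{(1)}(\Psi[\mathbf k,\mathbf l])=(-1)^{m(m-1)/2}Z_a^{(1)}\det\big(C_a(k_i,l_j)\big).
\end{equation}

\subsection{The Genus $g$ Partition Function}

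We define the partition function as the formal series
\begin{equation}\label{def}
Z^{(g)}\ab=\langle\mathbf 1,Y[B_1,w_1]\cdots Y[B_g,w_g]\mathbf 1\rangle,\qquad
B_a=\sum_{r\ge0}\epsilon_a^r\sum_{u\in V_{[r]}}Z_a^{(1)}(u)\,\bar u .
\end{equation}
Here $u$ runs over a basis of the space of integer weight $r$, and $\bar u$ over the dual basis. The coefficients are rational in the $w_a$.

Since $Z^{(1)}_a(L[-1]u)=0$, the components of $B_a$ are quasi-primary. Two quasi-primary vectors $u,u'$ of weight $r$ have 2-point function $(-1)^r\langle u,u'\rangle(w_1-w_2)^{-2r}$, while vectors of different weights give zero. So for $g=2$, \eqref{def} is the series $\sum_r\epsilon^r\sum_uZ_1^{(1)}(u)Z_2^{(1)}(\bar u)$ of \cite{TZ2}, with $\epsilon$ as in \eqref{eps}.

For a regular twist define matrices $F=\bigoplus_aF_a$ and $G=(G_{ab})$ by $G_{aa}=0$ and
\[
F_a(k,l)=\epsilon_a^{k+l-1}C_a(k,l),\qquad
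(x-w_b)^{-k}=\sum_{l\ge1}(x-w_a)^{l-1}G_{ab}(l,k)\quad(a\ne b).
\]
In the coordinate of the sphere, the Szeg\H{o} kernel of the $a$th torus is $S_a(x,y)=(x-y)^{-1}+k_a(x,y)$, where
\begin{equation}\label{k}
k_a(x,y)=-\frac{\epsilon_aR_a(z_a(x)-z_a(y))}{(x-w_a)(y-w_a)}
=-\sum_{k,l\ge1}\frac{F_a(k,l)}{(x-w_a)^k(y-w_a)^l}.
\end{equation}
The first expression is holomorphic for $x,y\notin U_a$. Given a sewing system, let $\mathcal T$ be the integral operator on $\bigcup\mathcal C_a$ defined by
\[
(\mathcal Tf)(x)=\sum_{b\ne a}\frac1{2\pi i}\oint_{\mathcal C_b}k_b(x,y)f(y)\,dy\qquad(x\in\mathcal C_a).
\]

\begin{theorem}\label{thm:det}
For a regular twist, the Fredholm determinant $\det(I+\mathcal T)$ does not depend on the sewing system and is holomorphic on $\K_g$. Its Taylor series in $\epsilon_1,\dots,\epsilon_g$ is $\det(I-FG)$, and
\[
Z^{(g)}\ab=Z_1^{(1)}\cdots Z_g^{(1)}\,\det(I-FG).
\]
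\end{theorem}

\pf By \eqref{onept},
\[
B_a=Z_a^{(1)}\sum_{m\ge0}(-1)^m\sum_{\mathbf k,\mathbf l}\det\big(F_a(k_i,l_j)\big)\prod_{i=1}^m\psi^+[-l_i]\psi^-[-k_i]\,\mathbf 1 .
\]
The contraction of $\psi^+[-l]$ at $w_a$ with $\psi^-[-k]$ at $w_b$ is $G_{ab}(l,k)$. Wick's theorem therefore gives
\[
Z^{(g)}\Big/\prod_aZ_a^{(1)}=\sum_{m}(-1)^m\sum_{\mathbf K,\mathbf L}\det F(\mathbf K,\mathbf L)\det G(\mathbf L,\mathbf K),
\]
a sum over minors indexed by $m$-element sets of pairs $(a,k)$. By the Cauchy--Binet formula this is $\det(I-FG)$.

A sewing system for $p$ also serves for nearby points, and there the Fredholm series of $\mathcal T$ is holomorphic by Hadamard's inequality. For small $\epsilon_a$ we may take circles centred at the $w_a$. Then \eqref{k} gives $\Tr\mathcal T^n=\Tr(-FG)^n$, which identifies the Taylor series.

It remains to compare two sewing systems. The entire function $\det(I+t\mathcal T)$ is determined by the traces $\Tr\mathcal T^n$. These are sums of integrals
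\begin{equation}\label{cyc}
\frac1{(2\pi i)^n}\oint_{\mathcal C_{a_1}}\!\!\cdots\oint_{\mathcal C_{a_n}}k_{a_2}(x_1,x_2)k_{a_3}(x_2,x_3)\cdots k_{a_1}(x_n,x_1)\,dx_n\cdots dx_1
\end{equation}
in which cyclically adjacent indices differ. We may assume all $\epsilon_{a_i}\neq0$. We reduce \eqref{cyc} to a fixed point formula, as in Ruelle \cite{R}.

Choose $N$ larger than the diameters of the $D_a$ in both systems, with no lattice point of modulus $N$. By Cauchy's formula $R_a(z)=\int dm_a(\lambda)/(z-\lambda)$ for $|z|<N$. Here $m_a$ is a finite complex measure supported on non-zero lattice points and on the circle $|\lambda|=N$. Replacing $R_a(z)$ by $1/(z-\lambda)$ replaces $k_a(x,y)$ by
\[
\frac1{j_\gamma(x)(\gamma x-y)},
\]
where $\gamma\in SL(2,\C)$ is the unipotent matrix acting by $z_a\mapsto z_a-\lambda$, and $j_\gamma(x)=\gamma_{21}x+\gamma_{22}$. In both systems $\gamma$ maps $\Ch\setminus U_a$ into $U_a$.

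Make this replacement in each factor of \eqref{cyc} and take residues in $x_2,\dots,x_n$ in turn. The result is
\[
\frac{(-1)^{n-1}}{2\pi i}\oint_{\mathcal C_{a_1}}\frac{dx}{j_\gamma(x)(\gamma x-x)},
\]
where $\gamma$ is now the product of the $n$ matrices. It maps $\overline U_{a_1}$ into $U_{a_1}$. So the integral is given by the residue at the attracting fixed point of $\gamma$, and is the same for both systems. \done

\subsection{Bosonization}

\begin{theorem}\label{thm:bos}
There is a nowhere vanishing holomorphic function $Z_M$ on $\K_g$, with
\begin{equation}\label{ZM}
d\log Z_M=\tfrac1{12}\langle s,\cdot\rangle\quad\mbox{on }\K_g^*,
\end{equation}
such that for every twist \eqref{def} is the Taylor series of
\begin{equation}\label{bos}
Z^{(g)}\ab=e^{-2\pi i\alpha\cdot\beta}\,Z_M\;\vartheta\ab(0|\Omega).
\end{equation}
This function is identically zero if and only if $(\alpha,\beta)$ is an odd half-integer characteristic.
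\end{theorem}

The proof rests on the following Ward identity.

\begin{proposition}\label{prop:ward}
For a regular twist and small non-zero $\epsilon_a$ we have $d\log Z^{(g)}=\langle T,\cdot\rangle$, with $T$ as in \eqref{T}.
\end{proposition}

\pf Take the $\mathcal C_a$ to be small circles centred at the $w_a$. For small $\epsilon_a$ all the series below converge geometrically. Expanding at $y=\infty$ and at $x=\infty$ respectively, write
\[
S_a(x,y)=-\sum_lh_{a,l}(x)(y-w_a)^{-l}=\sum_k(x-w_a)^{-k}\,\bar h_{a,k}(y).
\]
The coefficients are twisted half-forms on the $a$th torus, holomorphic away from $z_a=0$. Near $\mathcal C_a$, with $t=z-w_a$,
\begin{equation}\label{h}
h_{a,l}=t^{l-1}+\sum_kF_a(k,l)t^{-k},\qquad \bar h_{a,k}=t^{k-1}-\sum_lF_a(k,l)t^{-l}.
\end{equation}
Fix $y$ on the $a$th torus and put $c=(I-FG)^{-1}\bar h_a(y)$. Consider $\sum_{b,k}c_{b,k}(x-w_b)^{-k}$ on the spherical piece, and
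\[
\delta_{ab}S_a(x,y)+\sum_lh_{b,l}(x)(Gc)_{b,l}
\]
on the $b$th torus. By \eqref{h} their Laurent expansions agree on each $\mathcal C_b$. They define a twisted half-form on $\Sigma_p$ whose only pole is $1/(x-y)$. Characteristics on the inherited homology basis are preserved under sewing along separating curves \cite{F}, \cite{TZ1}, so this half-form is $S(x,y)$.

Let $N_a$ be the $a$th diagonal block of $G(I-FG)^{-1}$. It follows that on the $a$th torus
\begin{equation}\label{Ta}
T=R_a'(0)\,dz_a^2+\sum_{k,l}N_a(l,k)\varphi_{kl},\qquad
\varphi_{kl}=\tfrac12(h_{a,l}'\bar h_{a,k}-h_{a,l}\bar h_{a,k}').
\end{equation}
The heat equation for the genus one theta function gives $2\pi iR_a'(0)=\partial_{\tau_a}\log Z_a^{(1)}$. So the first term of \eqref{Ta} contributes $d\log Z_a^{(1)}$ to \eqref{contour}.

Let $J$ be the matrix whose only non-zero entries are $J(l,l+1)=l$, in the $a$th block. We claim that
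\begin{gather*}
\frac1{2\pi i}\oint_{\mathcal C_a}t\varphi_{kl}\,dt=-(k+l-1)F_a(k,l),\qquad
\frac1{2\pi i}\oint_{\mathcal C_a}\varphi_{kl}\,dt=-(F_aJ+J^TF_a)(k,l),\\
\oint_{\mathfrak a_a}\varphi_{kl}(z_a)\,dz_a=-\partial_{\tau_a}F_a(k,l).
\end{gather*}
The first two identities are read off from \eqref{h}. After summing against $(x-w_a)^{-k}(y-w_a)^{-l}$ and integrating by parts, the third becomes
\[
\partial_{\tau_a}P_a(x-y)=-\oint_{\mathfrak a_a}P_a(x-u)P_a'(u-y)\,du
\]
for small torus coordinates $x,y$. Integrate along $\re u=-\pi\im\tau_a$, using \eqref{P} and $P_a(x-u)=\theta_a^{-1}P_a(x-u+2\pi i\tau_a)$. Both sides equal
\[
-2\pi i\sum_n\frac{n\,\theta_a^{-1}q_a^n\,e^{n(x-y)}}{(1-\theta_a^{-1}q_a^n)^2}.
\]

On the other hand, $\partial\log\det(I-FG)=-\Tr(N_a\,\partial F_a)$ for $\partial=\epsilon_a\partial_{\epsilon_a}$ or $\partial_{\tau_a}$. Since $\partial_{w_a}G=JG+GJ^T$, we also have
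\[
\partial_{w_a}\log\det(I-FG)=-\Tr\big(N_a(F_aJ+J^TF_a)\big).
\]
Hence the second term of \eqref{Ta} contributes $d\log\det(I-FG)$ to \eqref{contour}. \done

\noindent\textbf{Proof of Theorem \ref{thm:bos}.}
For a regular twist define the meromorphic function $Z_M=e^{2\pi i\alpha\cdot\beta}Z^{(g)}/\vartheta(0)$ on $\K_g$. By \eqref{rauch} and the heat equation, the last term of \eqref{T} pairs to $d\log\vartheta(0)$. So Proposition~\ref{prop:ward} gives \eqref{ZM} for small $\epsilon_a$, and hence on the connected set $\K_g^*$. Moreover $Z_M=\prod\eta(\tau_a)^{-1}$ when all $\epsilon_a=0$. Thus $Z_M$ is independent of the twist. It is holomorphic, because at each point $\vartheta(0)\neq0$ for some regular twist.

By \eqref{ZM}, $Z_M$ has no zero on $\K_g^*$. If it had a zero at all, $\det(I+\mathcal T)$ would therefore vanish on an open part of some hyperplane $\epsilon_a=0$. But there it is the determinant for the remaining $g-1$ tori, which is not identically zero on the connected set $\K_{g-1}$. (For one torus it equals $1$.) So $Z_M$ has no zeros. Formula \eqref{bos} extends to all twists, since the Taylor coefficients on both sides are continuous in the twist.

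An odd half-integer characteristic has $\vartheta(0)=0$. For any other twist, let $A$ be the set of $a$ with $(\theta_a,\phi_a)=(1,1)$. If $|A|$ is odd, then some $(\alpha_b,\beta_b)$ is not half-integral, and we add this $b$ to $A$. The coefficient of $\prod_{a\in A}\epsilon_a$ in \eqref{def} is
\[
\prod_{a\notin A}Z_a^{(1)}\ \prod_{a\in A}Z_a^{(1)}(\Psi[1,1])\sum_{\text{pairings of }A}\ \prod_{\{a,b\}}(w_a-w_b)^{-2}.
\]
Here $Z_a^{(1)}(\Psi[1,1])$ is a non-zero multiple of $\sum_{n\in\Z+\alpha_a}n\,q_a^{n^2/2}e^{2\pi in\beta_a}$. This series vanishes identically only for an even half-integer characteristic. So the coefficient is not identically zero. \done

\begin{remark}\label{rem:zeros}
The partition function can vanish on $\mathcal D^\epsilon$ for regular twists, contrary to one assertion of \cite[Theorem 5.1]{TZ2}. Indeed, for $\alpha=\beta=(\frac12,\frac12)$ the last computation shows that $Z^{(2)}$ has a simple zero at $\epsilon=0$. By \eqref{bos} and Hurwitz's theorem, every nearby twist has a zero near $\epsilon=0$.
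\end{remark}

\begin{remark}
By \eqref{bos} and Proposition~\ref{prop:conn}, $Z^{(g)}/Z_M$ inherits the transformation law of theta constants under the full group $Sp(2g,\Z)$. For $g=2$, comparison with \cite[Section 5.4]{TZ2} identifies $Z_M$ with the Heisenberg partition function of \cite{MT2}. Its counterpart on Schottky space is a power of Zograf's function \cite{McT}.
\end{remark}

\section{The Natural Boundary}

We now show that $\K_g$ cannot be enlarged.

\begin{theorem}\label{thm:nat}
Let $H=Z_M^c\,\Phi(\Omega)\not\equiv0$, where $c\in\Z\setminus24\Z$ and $\Phi$ is holomorphic on $\HH_g$. Let $B\subset\C^{3g}$ be an open ball not contained in $\K_g$, and let $W$ be a component of $B\cap\K_g$. Then $H|_W$ has no meromorphic extension to $B$.

In particular, $\K_g$ is the domain of existence of $Z^{(g)}$ for every twist other than an odd half-integer characteristic.
\end{theorem}

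The idea is that a Dehn twist about a suitable separating curve fixes $\Omega$ and multiplies $Z_M$ by nearly $e^{-2\pi i/24}$. Near a typical boundary point, however, it barely moves $p$. We need four propositions. The first follows Sullivan's use of holomorphic motions \cite{S2}.

\begin{proposition}\label{prop:int}
$\K_g$ is the interior of its closure.
\end{proposition}

\pf Suppose that a ball $B$ centred at $p$ lies in $\overline{\K}_g$. Then $\tau_a\in\HH$ on $B$. At points of $B$ with all $\epsilon_a\ne0$, the representation $\rho$ is faithful by (A3). There the points $\rho(\gamma)w_a$ belonging to different cosets $\gamma\mathcal G_a$ are distinct, since parabolic maps with a common fixed point commute.

Let $A=\{a:\epsilon_a(p)\ne0\}$, and shrink $B$ so that these $\epsilon_a$ have no zeros on it. Let $\mathcal G_A$ be generated by the $\mathcal G_a$ with $a\in A$. The points $\rho(\gamma)w_a$, for $\gamma\in\mathcal G_A$ and $1\le a\le g$, are holomorphic on $B$ and do not depend on the $\epsilon_b$ with $b\notin A$. So they stay distinct throughout $B$.

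If $A$ is empty, this shows that $p\in\K_g$. Otherwise these points form a $\mathcal G_A$-equivariant holomorphic motion over a disc through $p$ and some $p'\in B\cap\K_g$. By (A4) it extends equivariantly to $\Ch$. The extension carries a sewing system for $p'$ to one for $p$. \done

Call $p$ \emph{generic} if all $\epsilon_a\ne0$ and $\Tr^2\rho_p(\gamma)\neq4$ for every $\gamma$ not conjugate into some $\mathcal G_a$. On $\K_g^*$ such a $\gamma$ is loxodromic, since a cyclically reduced conjugate maps some $\overline U_a$ into $U_a$. So the non-generic points lie in countably many hypersurfaces.

\begin{proposition}\label{prop:rigid}
Let $p_n\in\K_g^*$ tend to a generic point $p\in\partial\K_g$. Let $\mu_n$ be Beltrami coefficients on $\Sigma_{p_n}$ with $\sup_n\|\mu_n\|_\infty<1$. Then $p_n^{\mu_n}\to p$.
\end{proposition}

\pf By (A3), $\Gamma_p\cong\mathcal G$ is discrete. We first show that its limit set is $\Ch$. By genericity, its hyperbolic 3-manifold has $g$ cusps of rank two and no others. Take a compact core $C$ as in (A5), and let $g_1,\dots,g_r$ be the genera of its boundary components other than the cusp tori.

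Since $C$ is homotopy equivalent to a wedge of $g$ tori, $\chi(C)=1-g$ and $b_1(C)=2g$. The relations $\chi(\partial C)=2\chi(C)$ and $b_1(\partial C)\le2b_1(C)$ give $\sum g_i=g-1+r$ and $\sum g_i\le g$. Hence there is at most one end besides the cusps.

If the region of discontinuity were non-empty, $\Gamma_p$ would therefore be geometrically finite by (A5). By (A6), $\rho_p$ would be quasiconformally conjugate to some $\rho_{p_n}$. Then $p$ would have a sewing system, which is false. So the limit set is $\Ch$.

Any subsequential limit $f$ of the maps $f^{\mu_n}$ is quasiconformal and conjugates $\Gamma_p$ to a M\"obius group. By (A7), $f$ is conformal. It fixes $0,1,\infty$, so it is the identity. The result follows. \done

Let $A=\{0<\im u<m\}/\Z$ be an annulus whose closure is analytically embedded in $\Sigma_p$, and whose core curve is essential and separating. For $\sigma\in\HH$, deform $A$ by the map $x+iy\mapsto x+\sigma y/m$ and leave the rest of $\Sigma_p$ unchanged. The Beltrami coefficient on $A$ is $(im-\sigma)/(im+\sigma)$. We obtain a holomorphic family $p(\sigma)\in\K_g^*$ with $p(im)=p$.

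The surfaces $\Sigma_{p(\sigma)}$ form the family (A10), with $t=e^{2\pi i\sigma}$ and a fixed homology basis. In particular
\begin{equation}\label{per}
\Omega(p(\sigma+1))=\Omega(p(\sigma)).
\end{equation}

\begin{proposition}\label{prop:mono}
(i) If the core of $A$ has non-trivial image in $\Gamma_p$, then for $M>0$
\[
\frac{Z_M(p(iM+1))}{Z_M(p(iM))}=e^{-\pi i/12+\delta},\qquad|\delta|\le\frac1{\pi M^2}.
\]
(ii) If the image is trivial, then some lift of $A$ separates $\{w_a,\gamma_aw_b\}$ from $\{w_b,\gamma_bw_a\}$ for some $a\neq b$. Here $\gamma_a$ is the map $z_a\mapsto z_a+2\pi i$.
\end{proposition}

\pf (i) Let $u$ now be the flat coordinate on the deformed annulus. Let $f$ be the lift of the strip $0<\im u<\im\sigma$ to $\mathcal O_{p(\sigma)}$. The core has infinite order in $\mathcal G$, so $f$ is univalent. By (A8), its Schwarzian satisfies $|\{f;u\}|\le24/(\im\sigma)^2$ on the middle line.

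The tangent vector $\partial_\sigma$ is represented by the Beltrami coefficient $i/(2\im\sigma)$ on the annulus. By \eqref{pair} and \eqref{ZM},
\[
\frac{d}{d\sigma}\log Z_M=\frac1{24\pi i}\oint s(f(u))f'(u)^2\,du,
\]
where the integral is over one period of the middle line. Let $\zeta=e^{2\pi iu}$, and let $s_\zeta$ be the projective connection in this coordinate. Computing the connection in the coordinate $u$ in two ways gives
\[
s(f)f'^2+\{f;u\}=s_\zeta\,\zeta'^2+2\pi^2 .
\]
Hence
\[
\frac{d}{d\sigma}\log Z_M=-\frac{\pi i}{12}+\frac1{12}\oint_{|\zeta|=1}s_\zeta\,\zeta\,d\zeta-\frac1{24\pi i}\oint\{f;u\}\,du .
\]
By (A10), the middle term is holomorphic in $t$ for $|t|<1$ and vanishes at $t=0$. So its integral from $\sigma=iM$ to $iM+1$ is zero. On this segment the last term is at most $1/(\pi M^2)$ in modulus.

(ii) The lifts of the core are disjoint Jordan curves in $\mathcal O_p$, permuted freely by $\Gamma_p$. Each has limit points on both sides, as the core is essential. The points $\gamma w_a$ are dense in the limit set, and any two of them are joined by a chain of pairs of the form $(\gamma w_a,\gamma w_b)$. Hence some lift separates $w_a$ from $w_b$, for some $a\ne b$.

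In the coordinate $z_a$, the side containing $w_b$ is a bounded Jordan domain. Its translate by $2\pi i$ has the same area and a disjoint boundary, so the two domains are disjoint. Thus $\gamma_aw_b$ lies on the side of $w_a$. Likewise $\gamma_bw_a$ lies on the side of $w_b$. All four are limit points, so they lie outside the lift of $A$. \done

Let $\sep(p)$ be the hyperbolic length of the shortest separating simple closed geodesic on $\Sigma_p$.

\begin{proposition}\label{prop:sep}
There is a constant $L$ with the following property. If $\sep>L$ on a connected open set $W\subset\K_g^*$, then there is a negative pluriharmonic function $h$ on $W$ such that $h(p_n)\to-\infty$ whenever $\sep(p_n)\to\infty$.
\end{proposition}

\pf Let $0<\delta\le1$. The simple closed geodesics shorter than $\delta$ are disjoint by (A9), so they span an isotropic subspace of $H_1(\Sigma_p,\mathbb Q)$. We claim that this subspace is Lagrangian once $\sep(p)$ exceeds some $L(\delta)$.

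Indeed, take any sequence with $\sep\to\infty$, and pass to a subsequence with pinching curves as in (A9). A complementary component of positive genus would contain the boundary of a one-holed torus. That would be an essential separating curve of bounded length. So all components are planar, and the pinching curves span a subspace of dimension $g$. This proves the claim.

Put $L=L(1)$. On $W$, the Lagrangian spanned by the geodesics shorter than $1$ is locally constant, hence constant. Choose a canonical homology basis whose cycles $\mathfrak a_i'$ span it. Let $\Omega'$ be the period matrix in this basis, and put $h=-\Tr\im\Omega'$.

If $\sep(p_n)\to\infty$, then by the claim and (A9), $\Sigma_{p_n}$ contains an annulus of modulus $M_n\to\infty$ whose core has class $\sum k_i\mathfrak a_i'\ne0$. Choose $i$ with $k_i\neq0$, and write $\nu_i'/2\pi i=\varphi(u)du$ on the annulus. The integral of $\varphi$ around each horizontal circle is $k_i$. The bilinear relations and the Cauchy--Schwarz inequality give $\im\Omega_{ii}'\ge\int|\varphi|^2d^2u\ge M_n$. \done

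\noindent\textbf{Proof of Theorem \ref{thm:nat}.}
Suppose that $\widetilde H$ is a meromorphic extension. Let $\mathcal E\subset B$ consist of its zeros and poles together with the non-generic points. This set is pluripolar. So there is a plurisubharmonic function $v\not\equiv-\infty$ on $\C^{3g}$ equal to $-\infty$ on $\mathcal E$ (Josefson's theorem, see \cite{Kl}). We first prove that
\begin{equation}\label{claim}
\sep(p_n)\to\infty\quad\mbox{whenever }p_n\in W\mbox{ and }p_n\to p\in(B\cap\partial W)\setminus\mathcal E .
\end{equation}

If not, then by (A9) a subsequence of the $\Sigma_{p_n}$ contains essential separating annuli of a fixed modulus $m$. Form the families $p_n(\sigma)$. Since $p\in\partial\K_g$, Proposition~\ref{prop:rigid} shows that $p_n(\sigma)\to p$ locally uniformly on $\HH$. For fixed $M$ and large $n$, the points $p_n(iM)$ and $p_n(iM+1)$ are therefore joined to $p_n$ within $B\cap\K_g$. So they lie in $W$.

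Near $p$, the spherical distances between $w_a$ and $\gamma_aw_b$ are bounded below. By (A8), the annuli in Proposition~\ref{prop:mono}(ii) then have bounded modulus. Applying this at $p_n(iM)$ with $M$ large, we see that case (i) holds for all large $n$. By \eqref{per},
\[
\frac{\widetilde H(p_n(iM+1))}{\widetilde H(p_n(iM))}=e^{-\pi ic/12+c\delta_n},\qquad|\delta_n|\le\frac1{\pi M^2}.
\]
The left side tends to $1$. For large $M$ this contradicts $c\notin24\Z$, and \eqref{claim} is proved.

We finish as in the proof of Rad\'o's theorem. Let $B'\subset B$ be a ball not contained in $\K_g$, and $W'$ a component of $B'\cap\K_g$. Then no pluriharmonic function $h\le0$ on $W'$ tends to $-\infty$ at every point of $(B'\cap\partial W')\setminus\mathcal E$. For otherwise $h+v$, extended by $-\infty$ outside $W'$, would be plurisubharmonic on $B'$ and not identically $-\infty$. Yet it would equal $-\infty$ on the open set $B'\setminus\overline{\K}_g$, which is non-empty by Proposition~\ref{prop:int}.

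Taking $B'=B$, $W'=W$ and $h=0$ shows that there is a point $p\in(B\cap\partial W)\setminus\mathcal E$. By \eqref{claim}, $\sep>L$ on $W\cap B'$ for a small ball $B'$ about $p$. Let $W'$ be a component of $W\cap B'$, so that $B'\cap\partial W'\subset\partial W$. By \eqref{claim} and Proposition~\ref{prop:sep}, $W'$ carries a function $h$ of the kind just excluded. This contradiction proves the theorem. \done

\begin{remark}
At genus two, Theorem~\ref{thm:nat} also applies to the Heisenberg and lattice partition functions of \cite{MT2} whose rank is not divisible by $24$.
\end{remark}

\section{The Radius of Convergence at Genus Two}

Theorem~\ref{thm:nat} concerns all the parameters jointly. It leaves open whether the series in $\epsilon$ converges further for special tori. We now show that it never does.

\begin{theorem}\label{thm:rad}
Fix any $\tau_1,\tau_2\in\HH$ and any twist. The power series $Z^{(2)}\ab$ in $\epsilon$ is either zero or has radius of convergence exactly $\frac14D(q_1)D(q_2)$. It is not zero for a regular twist.
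\end{theorem}

Convergence on this disc follows from Theorem~\ref{thm:bos}, and the constant term is non-zero for a regular twist. Choose shortest vectors $\lambda_a\in\Lambda_a$, and put
\[
\hat\epsilon=\frac{4\epsilon}{\lambda_1\lambda_2}=\frac1{\cosh^2(\ell/4)}.
\]
We shall find a singularity at $\hat\epsilon=1$, that is, as $\ell\downarrow0$. Until the final proof we assume that the twist is regular.

\subsection{Factorization of the Determinant}

Rescale $\Lambda_a$ to $\hat\Lambda_a=2\Lambda_a/\lambda_a$, and regard $\chi_a$ as a character of $\hat\Lambda_a$. Let $H_r$ be the Hardy space of the disc $|x|<r$. Let $L_a$ be the operator with matrix
\[
(\lambda_a/2)^{k+l-1}\,C_a(k,l)\,\hat\epsilon^{\,l-1/2}
\]
in the basis $x^{k-1}$. The formal identity of \cite[Theorem 5.1]{TZ2} then reads
\[
Z^{(2)}=Z_1^{(1)}Z_2^{(1)}\det(I-L_1L_2).
\]
Separating the poles of $R_a$ nearest to the origin gives
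\[
L_a=L_a'+\sum_{m\in\hat\Lambda_a,\ |m|=2}\chi_a(m)M_m,\qquad
(M_mf)(x)=\frac{\hat\epsilon^{1/2}}{x-m}f\Big(\frac{\hat\epsilon}{x-m}\Big).
\]
For $\hat\epsilon$ near $1$, the entries of $L_a'$ decay geometrically in $k+l$.

At $\hat\epsilon=1$, $M_m$ pulls back half-forms by a M\"obius map of the unit disc into itself, so it is a contraction of $H_1$. Hence, for $|\hat\epsilon|<1$, $M_m$ is of trace class with norm at most $|\hat\epsilon|^{1/2}$. The determinant above is thus a Fredholm determinant on $H_1$.

Call an operator \emph{smoothing} if, for some $r>1$, it is a bounded map $H_{1/r}\to H_r$ depending holomorphically on $\hat\epsilon$ near $1$. After decreasing $r$, its singular values decay geometrically, uniformly in $\hat\epsilon$. The $L_a'$ are smoothing, and so is the product of a smoothing operator with any $M_m$, in either order.

The map $x\mapsto1/(x-m)$ sends the closed unit disc into the open disc, except that $m/2\mapsto-\bar m/2$. Hence $M_mM_n$ is smoothing unless $n=-\bar m$. The remaining terms of $L_1L_2$ are indexed by
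\[
\Pi=\{m\in\hat\Lambda_1:\ |m|=2,\ -\bar m\in\hat\Lambda_2\}.
\]
This symmetric set has $2d$ elements, where $1\le d\le3$. It is a regular hexagon if $d=3$. Write $\chi_1(m)\chi_2(-\bar m)=e^{2\pi ix_m}$, with $|x_m|\le\frac12$ and $x_{-m}=-x_m$. The term indexed by $m$ is
\[
A_m=-e^{2\pi ix_m}\,\varpi(\gamma_m),\qquad
\gamma_m=\begin{pmatrix}-1&m\\-\bar m/\hat\epsilon&4/\hat\epsilon-1\end{pmatrix},\qquad
\varpi(\gamma)f=\frac{f\circ\gamma}{j_\gamma}.
\]
Note that $\Tr\gamma_m=2\cosh(\ell/2)$. At $\ell=0$, $\gamma_m$ fixes $m/2$ and maps the rest of the closed unit disc into the open disc. So products of two or more distinct $A_m$ are smoothing.

Number the elements of $\Pi$ as $m_1,\dots,m_{2d}$, and index $A$, $\gamma$ and $x$ accordingly. We have shown that
\[
I-L_1L_2=(I-A_{2d})\cdots(I-A_1)-K,
\]
with $K$ smoothing. For small $\ell>0$ put
\[
\mathcal R=(I-A_1)^{-1}\cdots(I-A_{2d})^{-1},\qquad \Delta(\ell)=\det(I-K\mathcal R).
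\]

\begin{proposition}\label{prop:fac}
Let $\kappa=\sum_{m\in\Pi/\pm}\big(\frac1{24}-\frac12x_m^2\big)$. There is a constant $k_0>0$ such that, as $\ell\downarrow0$,
\begin{equation}\label{fac}
\det(I-L_1L_2)=e^{-d\ell/24}\,e^{4\pi^2\kappa/\ell}\,\big(k_0+O(\ell^\infty)\big)\,\Delta(\ell).
\end{equation}
Moreover $|\Delta(\ell)|\le\exp(C\log^2\ell)$.
\end{proposition}

\pf The eigenvalues of $\varpi(\gamma_m)$ are $e^{-(n+1/2)\ell}$ for $n\ge0$. Put $\tilde q=e^{-4\pi^2/\ell}$. The Jacobi triple product and the inversion formulas for $\vartheta$ and $\eta$ give
\[
\det(I-A_m)\det(I-A_{-m})=e^{-\ell/24}\,
\frac{\sum_{n\in\Z}\tilde q^{\,(n+x_m)^2/2}}{\tilde q^{\,1/24}\prod_{n\ge1}(1-\tilde q^{\,n})}.
\]
This proves \eqref{fac}. Since $\|A_m\|\le\hat\epsilon$, we have $\|\mathcal R\|=O(\ell^{-12})$. Hence $|\Delta|\le\prod_{n\ge0}(1+C\ell^{-12}r^{-n})$ for some $r>1$, and the bound follows. \done

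\subsection{The Singularity}

Put $x=\max|x_m|$ and $b=\pi(1-2x)$. The next proof uses Lindel\"of's summation formula and the method of truncated integrals from the theory of Gevrey asymptotics.

\begin{proposition}\label{prop:gev}
Suppose that $b>0$. Then $\Delta(\ell)$ has an asymptotic expansion $\sum\Delta_n\ell^n$ as $\ell\downarrow0$ in which only even powers occur. If every $\Delta_n$ vanishes, then $\Delta(\ell)=O\big(\exp(-\frac{6b'}{e\ell})\big)$ for each $0<b'<b$.
\end{proposition}

\pf We compute $\Delta$ on $H_r$, with $r$ chosen for $K$ as above. Then $\mathcal R$ is needed only as a map $H_r\to H_{1/r}$. We approximate it by maps that are holomorphic near $\ell=0$.

Choose small discs $B_j$ about the points $m_j/2$, with disjoint closures in $1/r<|z|<r$. We require that at $\ell=0$, $\gamma_j$ maps $\overline B_i$ into the open unit disc for $i\ne j$. We define inductively open sets
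\[
O_j=\{|z|<r_j\}\cup B_1\cup\dots\cup B_j,\qquad 1/r=r_0\le r_1\le\dots\le r_{2d}<1 .
\]
Suppose that $O_{j-1}$ is given. Let $X=\gamma_j-\cosh(\ell/2)I$. For complex $t$ put
\[
\gamma_j^t=S_t\,(X+\upsilon_tI),\qquad S_t=\frac{\sinh(t\ell/2)}{\sinh(\ell/2)},\qquad\upsilon_t=\frac{\cosh(t\ell/2)}{S_t}.
\]
This matrix is holomorphic in $t$ and $\ell$, is even in $\ell$, and is the usual power for integer $t$. Suppose that $\re t\ge N$, and that either $\ell>0$ or $|t\ell|\le6$. Since $6<2\pi$, in both cases
\[
|S_t|^{-1}+|\upsilon_t|\le C(N^{-1}+|\ell|).
\]

At $\ell=0$ the matrix $X$ has rank one. Its kernel and image are both the point $m_j/2$ of $\Ch$, which is not in $\overline O_{j-1}$. So we can fix an integer $N$ such that, for small $\ell$, all these $\gamma_j^t$ map $O_{j-1}$ into $B_j$, with $|j_{\gamma_j^t}|\ge C^{-1}|S_t|$ there. We then choose $r_j$ so that $\gamma_j^n\overline O_{j-1}\subset\{|z|<r_j\}$ for $1\le n\le N$ and small $\ell$.

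For small $\ell>0$ and $f$ bounded and holomorphic on $O_j$, we have on $O_{j-1}$
\begin{equation}\label{lind}
\sum_{n\ge0}A_j^nf=\sum_{n=0}^NA_j^nf+\frac i2\int_{\re t=N+\frac12}\frac{e^{2\pi ix_jt}\,\varpi(\gamma_j^t)f}{\sin\pi t}\,dt,
\end{equation}
with the line oriented upwards. Indeed, the integrand is $O(e^{-b|\im t|}/|S_t|)$ away from its poles, so the contour can be moved to the right.

For large integers $Y$, restrict each integral \eqref{lind} to $|t|\le Y$ and compose the resulting $2d$ operators. This gives maps $\mathcal R_Y:H_r\to H_{1/r}$ which are holomorphic, even and uniformly bounded on $|\ell|\le6/Y$. The Fredholm determinant is Lipschitz on bounded sets of trace class operators. So the even holomorphic functions $\Delta^Y=\det(I-K\mathcal R_Y)$ satisfy
\begin{align*}
|\Delta^Y|&\le C&&\mbox{for }|\ell|\le6/Y,\\
|\Delta^{Y+1}-\Delta^Y|&\le Ce^{-bY}&&\mbox{for }|\ell|\le6/(Y+1),\\
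|\Delta-\Delta^Y|&\le Ce^{-bY}&&\mbox{for }0<\ell\le6/Y.
\end{align*}

By Cauchy's inequalities, the Taylor coefficients satisfy $|\Delta_n^Y|\le C(Y/6)^n$ and converge to limits $\Delta_n$ as $Y\to\infty$. These limits vanish for odd $n$. For $n\le b'Y$ and $k>Y$ we have $(k/Y)^n\le e^{b'(k-Y)}$, so
\[
|\Delta_n-\Delta^Y_n|\le C\sum_{k>Y}e^{-bk}(k/6)^n\le C'e^{-bY}(Y/6)^n .
\]
Taking $Y=\lfloor\ell^{-1/2}\rfloor$ gives $\Delta=\sum_{n<k}\Delta_n\ell^n+O(\ell^{k/2})$ for every $k$. This proves the first claim. If all $\Delta_n=0$, take $Y=\lfloor6/(e\ell)\rfloor$ instead. Then
\[
|\Delta(\ell)|\le Ce^{-bY}+C'e^{-bY}\sum_{n\le b'Y}e^{-n}+C\sum_{n>b'Y}e^{-n}=O(e^{-b'Y}),
\]
which proves the second. \done

\noindent\textbf{Proof of Theorem \ref{thm:rad}.}
We first remove the regularity assumption. For $\alpha_a=\frac12$ and $\beta_a=\frac12+h/2\pi i$ with $h\to0$, we have
\[
Z_a^{(1)}=O(h),\qquad P_a=\frac1h+\frac{\vartheta_1'}{\vartheta_1}+O(h),
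\]
where $\vartheta_1$ is the odd theta function. The formal determinant is affine in the entry $C_a(1,1)$. In the limit, $Z^{(2)}$ is therefore a linear combination, with coefficients independent of $\epsilon$, of determinants in which each singular $P_a$ is replaced by $\vartheta_1'/\vartheta_1$ or $\vartheta_1'/\vartheta_1+1$. Our analysis used only that $P_a$ has simple poles on $\Lambda_a$ with residues $\chi_a$. So for every twist $Z^{(2)}$ has the form \eqref{fac}, with a function $\Delta$ obeying Propositions~\ref{prop:fac} and~\ref{prop:gev}.

Suppose that $Z^{(2)}$ is not zero and is holomorphic at $\hat\epsilon=1$. Then it is an even function of $\ell$, so
\begin{equation}\label{even}
Z^{(2)}=\ell^{2k}\big(z_0+O(\ell^2)\big),\qquad z_0\ne0 .
\end{equation}
If $\kappa<0$, Proposition~\ref{prop:fac} gives $Z^{(2)}=O(\ell^\infty)$, a contradiction. So $\kappa\ge0$. We claim that
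\begin{equation}\label{kappa}
0\le\kappa\le\tfrac18-\tfrac34x^2<\tfrac13\big(\tfrac12-x\big).
\end{equation}
For $d\le2$, the middle inequality follows from $0\le\kappa\le\frac1{12}-\frac12x^2$. For $d=3$, three alternate vertices of $\Pi$ sum to zero, so the corresponding $x_m$ sum to an integer. If that integer were non-zero, then $\sum x_m^2\ge\frac13$ and $\kappa<0$. So it is zero, and $\sum x_m^2\ge\frac32x^2$ as required. The last inequality holds because $\frac34x^2-\frac13x+\frac1{24}$ has negative discriminant.

By \eqref{kappa}, $b>0$. Since $\pi e<9$, we also get
\[
4\pi^2\kappa<\frac{2\pi b}3<\frac{6b}e .
\]
If every $\Delta_n$ vanished, Proposition~\ref{prop:gev} would again give $Z^{(2)}=O(\ell^\infty)$. Hence $\Delta=\ell^{2j}(\Delta_{2j}+O(\ell^2))$ with $\Delta_{2j}\neq0$. Comparing \eqref{fac} with \eqref{even} forces $\kappa=0$ and $j=k$, and then $e^{-d\ell/24}=1+O(\ell^2)$. This is false because $d\ge1$. \done

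\section{Appendix}

\subsection{Kleinian Groups}

All groups here are finitely generated and torsion free. A general reference is \cite{Ma2}.

\begin{itemize}
\item[(A1)] \emph{Combination theorem} \cite{Ms}. Let $\Gamma_a$ be Kleinian groups and $U_a$ Jordan domains with disjoint closures. Suppose that every non-trivial element of $\Gamma_a$ maps $\Ch\setminus U_a$ into $U_a$. Then the $\Gamma_a$ generate a discrete free product. Its quotient surface is obtained by removing the image of $\Ch\setminus\overline U_a$ from that of each $\Gamma_a$ and attaching the results to $\Ch\setminus\bigcup U_a$.

\item[(A2)] \emph{Ahlfors--Bers.} For $\|\mu\|_\infty<1$ there is a unique quasiconformal map $f^\mu$ of $\Ch$ with Beltrami coefficient $\mu$ fixing $0,1,\infty$. It depends holomorphically on $\mu$. The maps with $\|\mu\|_\infty\le k<1$ form a compact family.

\item[(A3)] \emph{Chuckrow, J{\o}rgensen.} A limit of discrete faithful representations of a non-elementary group is discrete and faithful.

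\item[(A4)] \emph{Earle--Kra--Krushkal} \cite{EKK}. A holomorphic motion over a disc of a set with at least three points, equivariant for a family of M\"obius groups, extends to an equivariant holomorphic motion of $\Ch$. The maps of the extension are homeomorphisms.

\item[(A5)] \emph{Scott, McCullough, Ahlfors.} Suppose that all cusps of a non-elementary Kleinian group have rank two. Its 3-manifold, with the cusps removed, has a homotopy equivalent compact core containing the cusp tori. The other boundary components of the core correspond bijectively to the ends. Each component of the conformal boundary is closed and compactifies one end. If all ends are so compactified, the group is geometrically finite.

\item[(A6)] \emph{Marden} \cite{Ma1}. Any homomorphism of a geometrically finite group into $PSL(2,\C)$ which is close enough to the inclusion, and keeps parabolic elements parabolic, is a quasiconformal conjugation.

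\item[(A7)] \emph{Sullivan} \cite{S1}. The limit set of a Kleinian group supports no non-zero invariant Beltrami coefficient.
\end{itemize}

\subsection{Some Riemann Surface Theory}

\begin{itemize}
\item[(A8)] \cite{Le}. A univalent meromorphic function on a disc of radius $r$ has Schwarzian at most $6/r^2$ in modulus at the centre. An annulus in $\Ch$ of sufficiently large modulus contains a round core circle. If an annulus separates two pairs of points, each of spherical diameter at least $\delta$, then its modulus is bounded in terms of $\delta$.

\item[(A9)] \cite{Bu}. On a closed hyperbolic surface, a simple closed geodesic of length at most $l$ has a collar of modulus at least $m(l)>0$, where $m(l)\to\infty$ as $l\to0$. Simple closed geodesics shorter than $1$ are disjoint. Any sequence of surfaces of genus $g$ has a subsequence with the following property, for suitable markings: a fixed, possibly empty, system of disjoint simple curves has length tending to zero, and each curve disjoint from it has bounded length.

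\item[(A10)] \cite[Chapter III]{F}, \cite{Y}. Let two compact surfaces be sewn along coordinate unit discs by $\zeta\zeta'=t$. For any fixed canonical homology basis, $\Omega$ and $\omega(x,y)$ are holomorphic in $|t|<1$, for $x,y$ away from the neck. At $t=0$ we have $\Omega\in\HH_g$, and on each component $\omega$ extends across the node with only its diagonal pole. For the inherited basis, $\Omega$ is then block diagonal with the two period matrices as blocks. (The references use the inherited basis. A change of basis alters $\omega$ by a combination of the $\nu_i(x)\nu_j(y)$ with coefficients holomorphic in $\Omega$.)
\end{itemize}

\end{document}
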